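\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linktoc=page]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SG}[1]{\mathfrak{S}_{#1}}
\newcommand{\M}[1]{\mathcal{M}_{#1}}
\newcommand{\Schur}[1]{\mathbb{S}_{#1}}
\newcommand{\Fil}{\mathcal{F}}
\newcommand{\GC}{\mathcal{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

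\title{A short proof of polynomiality for\\ configuration spaces on wedges of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gadish and Hainaut proved that the compactly supported rational cohomology of the configuration space of a wedge of spheres is, up to a natural filtration, a polynomial functor of the reduced cohomology of the wedge. We prove this using only singular cochains. A single self-map of the wedge forces the Mayer--Vietoris spectral sequence of the diagonals to degenerate, and the K\"unneth formula then gives the functor together with its coefficients.

We also recover their multiplicities of symmetric and exterior powers, with complex conjugation in place of mixed Hodge theory, and their super-exponential lower bound for the weight $0$ part of $H^*_c(\M{2,n})$.
\end{abstract}

\tableofcontents

\section{Introduction}

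Let $F(X,n)\subseteq X^n$ be the space of ordered $n$-tuples of distinct points of $X$. The polynomiality theorem of Gadish and Hainaut \cite{GH24} describes $H^*_c(F(X,n))$ for all wedges of spheres by one formula. It allows a computation made on $S^2$ or $S^3$ to be carried over to graphs, and from there to moduli spaces of curves. Its proof in \cite{GH24} goes through twisted Lie algebras and rational homotopy theory. Here we give an elementary proof, and follow it through to the application that motivated the theorem. All (co)homology has rational coefficients.

\subsection{Unstable cohomology in genus two}

The application concerns the moduli space $\M{2,n}$ of genus $2$ curves, with the symmetric group $\SG n$ relabeling the $n$ marked points. For $n\geq1$ put
\[
 W_{n,j}=\sgn_n\otimes H_{2j}\big(F(S^3,n)/SU(2)\big),
\]
where $SU(2)=S^3$ acts by left translation. The quotient is homeomorphic to $F(\R^3,n-1)$.

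\begin{thm}[{\cite{GH24}}]\label{thm:M2n}
For $n\geq 3$ there are inclusions of $\SG n$-representations
\begin{align*}
 H_{n-4}(\M{0,n})\oplus\bigoplus_{k\geq1\text{ odd}} W_{n,n-k}^{\oplus\lfloor k/6\rfloor}&\;\hookrightarrow\; \gr^W_0H_c^{n+2}(\M{2,n}),\\
 \bigoplus_{k\geq0\text{ even}} W_{n,n-k}^{\oplus\lfloor k/6\rfloor}&\;\hookrightarrow\; \gr^W_0H_c^{n+3}(\M{2,n}).
\end{align*}
\end{thm}

The Poincar\'e dual degrees are $n+4$ and $n+3$, the two highest that Harer's vanishing theorem \cite{Har86} allows. The first summand alone has dimension $(n-2)!\sum_{j=2}^{n-2}1/j$.

\subsection{Wedges of spheres}

Our main subject is the following theorem. Throughout, compact spaces are Hausdorff, spheres have positive dimension, and graded tensor products obey the Koszul sign rule.

\begin{thm}[\textbf{Polynomiality}, {\cite{GH24}}]\label{thm:main}
There are graded $\SG n\times\SG m$-representations $\Phi[n,m]$, for $n,m\geq0$, with the following property. Let $X$ range over compact spaces having the homotopy type of a wedge of spheres, of arbitrary dimensions. Then $H^*_c(F(X,n))$ has a filtration, the \emph{collision filtration}, and an $\SG n$-equivariant isomorphism of graded vector spaces
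\begin{equation}\label{eq:main}
 \gr H^*_c(F(X,n))\cong\bigoplus_{m\geq0}\Phi[n,m]\otimes_{\SG m}\tilde H^*(X)^{\otimes m},
\end{equation}
both natural for all continuous maps. Moreover $\Phi[n,m]=0$ for $m>n$ and $\Phi[n,n]=\Q[\SG n]$, so the right side is polynomial of degree exactly $n$.
\end{thm}

The proof has three steps. The diagonals of $X^n$ give a spectral sequence whose $q$-th row consists of groups $H^q(X^k)$. A self-map of degree $2^d$ on each $d$-sphere multiplies that row by $2^q$, so no differential can join two different rows. Finally, the first page already has the form \eqref{eq:main}, because cup products of reduced classes vanish. This exhibits $\Phi[n,m]$ as the cohomology of a finite complex spanned by graphs on $n$ vertices with $m$ marked components.

Write $\Phi^p[n,m]$ for the part in degree $p$. For a partition $\lambda\vdash m$, let $\lambda^*$ be its conjugate, $\chi_\lambda$ its irreducible representation and $\Schur\lambda$ its Schur functor, and put $\Phi^p[n,\lambda]=\Phi^p[n,m]\otimes_{\SG m}\chi_\lambda$. When $X$ is equivalent to a wedge of circles, \eqref{eq:main} becomes
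\begin{equation}\label{eq:circles}
 \gr H^i_c(F(X,n))\cong\bigoplus_\lambda\Phi^{i-|\lambda|}[n,\lambda^*]\otimes\Schur\lambda(H^1(X)),
\end{equation}
with $H^1(X)$ regarded as ungraded. Only $i=n-1$ and $i=n$ contribute. The multiplicities needed for Theorem~\ref{thm:M2n} are the following.

\begin{thm}[\textbf{Symmetric and exterior powers}, {\cite{GH24}}]\label{thm:powers}
In \eqref{eq:circles}, the functors $\Sym^m$ and $\Lambda^m$ have these $\SG n$-representations as coefficients:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cc}
 & i=n & i=n-1\\ \hline
 \Sym^m\quad(n\geq1) & W_{n,n-m} & W_{n,n-m-1}\\
 \Lambda^m\quad(n\geq3) & H_{n-m}(\M{0,n}) & H_{n-m-2}(\M{0,n})
\end{array}
\]
\end{thm}

\subsection{Relations to previous work}

The proof of Theorem~\ref{thm:main} in \cite{GH24} starts from Petersen's theorem \cite{Pet20}, which expresses $H^*_c(F(X,n))$ as the Chevalley--Eilenberg homology of a twisted Lie algebra built from commutative cochains on $X$. It then appeals to the formality of $X$. Carter and Ward \cite{CW26} build on this to compute $\Phi[n,m]$ by a cobar complex of trees, and the K\"unneth formula in the form \eqref{eq:kunneth} appears in their paper. In the language of Hochschild--Pirashvili homology, decompositions of this kind are due to Pirashvili \cite{Pir00} for spheres and to Turchin and Willwacher \cite{TW19}, by operadic methods, for suspensions. Powell and Vespa \cite{PV25} treat wedges of circles in depth. None of these results is assumed here.

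The spectral sequence we use is that of Bendersky and Gitler \cite{BG91}, who also described its first page by graphs. Baranovsky and Sazdanovi\'c \cite{BS12} relate that page to chromatic graph homology. Degeneration for formal spaces is known \cite{BG91,FT04,BS12}, by comparison with a double complex made from a commutative cochain model. The self-map makes both that comparison and formality unnecessary. Arguments by eigenvalues are themselves classical. Compare Sullivan's characterization of formality by grading automorphisms \cite[\S12]{Sul77}, Totaro's weight argument for configuration spaces \cite{Tot96}, and McCarthy's use of power maps of the circle on Hochschild homology \cite{McC93}. Our contribution is to observe that one such argument, applied to the Bendersky--Gitler sequence, proves all of Theorem~\ref{thm:main}.

In deducing Theorems~\ref{thm:powers} and~\ref{thm:M2n} we follow the plan of \cite{GH24}, evaluating \eqref{eq:main} on wedges of circles, on $S^3$, on $S^2$ and on the theta graph. The change is on $S^2$. There \cite{GH24} uses mixed Hodge structures and their compatibility with the collision spectral sequence, while we use the eigenspaces of a reflection. As in \cite{GH24}, the passage from the theta graph to $\M{2,n}$ is quoted from Bibby, Chan, Gadish and Yun \cite{BCGY24}. It is needed only in \S\ref{sec:application}.

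\section{Preliminaries}

\subsection{Polynomial functors}

A functor of graded vector spaces of the form $V\mapsto\bigoplus_{m=0}^n A_m\otimes_{\SG m}V^{\otimes m}$, with $A_n\neq0$, is \emph{polynomial of degree $n$}. Since we work over $\Q$, tensoring over $\SG m$ is exact.

For an ungraded space $U$, Schur--Weyl duality reads $U^{\otimes m}\cong\bigoplus_{\lambda\vdash m}\chi_\lambda\otimes\Schur\lambda(U)$. If $V$ is $U$ placed in degree $d$, then $V^{\otimes m}$ is $\sgn_m^{\otimes d}\otimes U^{\otimes m}$ placed in degree $dm$. As $\sgn_m\otimes\chi_\lambda=\chi_{\lambda^*}$, the case $d=1$ turns \eqref{eq:main} into \eqref{eq:circles}.

\subsection{Compact supports and homotopy invariance}\label{sec:invariance}

Let $X$ be compact, and let $\Delta=X^n\setminus F(X,n)$ be the fat diagonal. The compact subsets of $F(X,n)$ are the complements of the open neighborhoods $N$ of $\Delta$. Excision therefore gives
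\[
 H^*_c(F(X,n))=\varinjlim_N H^*(X^n,N).
\]
The right side is contravariant for all continuous maps of compact spaces. It is also homotopy invariant. Indeed, given a homotopy $f_t\colon X\to Y$ and an open neighborhood $N'$ of the fat diagonal of $Y^n$, the set of $x\in X^n$ with $f_t^{\times n}(x)\in N'$ for all $t\in[0,1]$ is an open neighborhood of $\Delta$. For a finite polyhedron, regular neighborhoods are cofinal and the colimit is $H^*(X^n,\Delta)$.

A homotopy equivalence from a compact space to a wedge of spheres lands in a finite subwedge and is onto in homology, so the wedge is finite. It therefore suffices to prove Theorem~\ref{thm:main} for finite wedges of spheres and all continuous maps between them. The filtration and the isomorphism can then be transported along a homotopy equivalence, and by naturality the result is independent of the equivalence chosen.

\section{Two geometric tools}\label{sec:tools}

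In this section $X=S^{d_1}\vee\dots\vee S^{d_g}$.

\subsection{Diagonals and graphs}

By a \emph{graph} $\Gamma$ on $[n]=\{1,\dots,n\}$ we mean a set of two-element subsets of $[n]$, its edges. Let $\pi_0\Gamma$ be its set of components, isolated vertices included, and put
\[
 X_\Gamma=\{x\in X^n\mid x_i=x_j\text{ for all }\{i,j\}\in\Gamma\}=X^{\pi_0\Gamma}.
\]
Thus $\Delta$ is the union of the diagonals $X_e$ over all edges $e$. In the exterior algebra generated by all edges, let $\omega_\Gamma$ be the product of the edges of $\Gamma$ in some fixed order. The group $\SG n$ acts on this algebra by permuting its generators.

\begin{lem}[\textbf{Mayer--Vietoris}, compare {\cite{BG91}}]\label{lem:ss}
There is an $\SG n$-equivariant spectral sequence, natural for all continuous maps, with
\[
 E_1^{p,q}=\bigoplus_{|\Gamma|=p}\omega_\Gamma\otimes H^q(X_\Gamma)\ \Longrightarrow\ H_c^{p+q}(F(X,n))
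\]
and first differential
\begin{equation}\label{eq:delta}
 \omega_\Gamma\otimes a\longmapsto\sum_{e\notin\Gamma}(e\wedge\omega_\Gamma)\otimes a|_{X_{\Gamma\cup e}}.
\end{equation}
\end{lem}

\begin{proof}
Form the double complex of singular cochains $\bigoplus_{|\Gamma|=p}\omega_\Gamma\otimes C^q(X_\Gamma)$, with horizontal differential \eqref{eq:delta}. For a singular simplex $\sigma$ of $X^n$, let $K_\sigma$ be the set of edges $e$ such that $\sigma$ lies in $X_e$. Then $\sigma$ lies in $X_\Gamma$ exactly when $\Gamma\subseteq K_\sigma$. So the $q$-th row is the product, over all $q$-simplices $\sigma$, of the exterior algebras on $K_\sigma$, each with differential given by multiplication by $\sum_{e\in K_\sigma}e$. Such a factor is exact unless $K_\sigma$ is empty.

Hence the total complex is quasi-isomorphic to its subcomplex of cochains on $X^n$ that vanish on every $X_e$. By excision this subcomplex computes $H^*(X^n,\Delta)$, since the $X_e$ are subcomplexes of a triangulation of $X^n$. Now filter by the finitely many columns. Every step is natural and equivariant.
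\end{proof}

Denote by $\Fil^p$ the resulting decreasing filtration of $H^*_c(F(X,n))$, so that $\gr^pH_c^{p+q}=E_\infty^{p,q}$.

\subsection{A self-map that separates the rows}

Let $\psi\colon X\to X$ be a wedge of based maps $S^{d_i}\to S^{d_i}$ of degree $2^{d_i}$.

\begin{lem}[\textbf{Degeneration}]\label{lem:degeneration}
The spectral sequence of Lemma~\ref{lem:ss} has $E_2=E_\infty$.
\end{lem}

\begin{proof}
The map $\psi$ acts by $2^q$ on $H^q(X)$, and hence on every $H^q(X^k)$ by the K\"unneth formula. It thus acts by $2^q$ on $E_1^{p,q}$ and on each subquotient $E_r^{p,q}$. The differential $d_r\colon E_r^{p,q}\to E_r^{p+r,q-r+1}$ commutes with $\psi$, so $(2^q-2^{q-r+1})\,d_r=0$. For $r\geq2$ this gives $d_r=0$.
\end{proof}

The map $\psi$ need not commute with other maps between wedges. This does no harm, since it serves only to show that certain natural differentials are zero. The identification $E_2=E_\infty$ is therefore natural for all maps.

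\begin{rmk}[\textbf{The collision filtration}]\label{rmk:collision}
Since $\psi$ acts on the quotients $\gr^pH^i_c$ by the distinct scalars $2^{i-p}$, we have
\[
 \Fil^pH^i_c(F(X,n))=\bigoplus_{q\leq i-p}\ker(\psi^*-2^q).
\]
The same formula holds for any finite $\psi$-stable filtration with these scalars on its quotients. The collision filtration is defined in \cite{GH24} by the columns of a functorial double complex. Its $p$-th column is a sum of $(n-p)$-fold tensor powers of cochains on $X$, with degree $q$ contributing to total degree $p+q$. So $\psi$ acts on its $p$-th quotient in $H^i_c$ by $2^{i-p}$ as well, and $\Fil$ is exactly the collision filtration.
\end{rmk}

\section{Polynomiality and its consequences}

\subsection{The coefficients}

\begin{defi}[\textbf{Graphs with marked components}]
Let $\GC[n,m]$ be the cochain complex with basis $\omega_\Gamma\otimes u$, in degree $|\Gamma|$, where $\Gamma$ is a graph on $[n]$ and $u\colon[m]\to\pi_0\Gamma$ is an injection. The differential is
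\[
 \omega_\Gamma\otimes u\longmapsto\sum_{e\notin\Gamma}(e\wedge\omega_\Gamma)\otimes u_e.
\]
Here $u_e$ is the composite $[m]\to\pi_0\Gamma\to\pi_0(\Gamma\cup e)$ if that is injective, and zero otherwise. The groups $\SG n$ and $\SG m$ act by relabeling vertices and marks. Set
\[
 \Phi[n,m]=H^*(\GC[n,m]).
\]
\end{defi}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \S\ref{sec:invariance} we may take $X$ to be a finite wedge of spheres. Let $V=H^{>0}(X)=\tilde H^*(X)$. For a finite set $S$, the K\"unneth formula gives $H^*(X^S)=(\Q\oplus V)^{\otimes S}=\bigoplus_{T\subseteq S}V^{\otimes T}$. Enumerating each subset $T$ by an injection, we may write this natural isomorphism as
\begin{equation}\label{eq:kunneth}
\begin{aligned}
 \bigoplus_m\Q[\Inj([m],S)]\otimes_{\SG m}V^{\otimes m}&\xrightarrow{\ \cong\ }H^*(X^S),\\
 u\otimes v_1\otimes\dots\otimes v_m&\longmapsto \pr_{u(1)}^*v_1\cdots\pr_{u(m)}^*v_m.
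\end{aligned}
\end{equation}
Take $S=\pi_0\Gamma$. Restricting the displayed product to $X_{\Gamma\cup e}$ replaces $u$ by its composite with $\pi_0\Gamma\to\pi_0(\Gamma\cup e)$. If the composite is not injective, two of the $v_i$ are pulled back from the same factor and the product is zero, because $V\cdot V=0$. So we have an isomorphism of complexes
\[
 (E_1,d_1)\cong\bigoplus_m\GC[n,m]\otimes_{\SG m}V^{\otimes m},
\]
which is natural in $X$ and $\SG n$-equivariant. Take cohomology. By exactness of $\otimes_{\SG m}$ and Lemma~\ref{lem:degeneration},
\[
 \gr H^*_c(F(X,n))=E_2\cong\bigoplus_m\Phi[n,m]\otimes_{\SG m}V^{\otimes m},
\]
with $\gr^p$ corresponding to $\Phi^p$. Finally, a graph on $[n]$ has at most $n$ components, and has $n$ only if it has no edges. Thus $\GC[n,m]=0$ for $m>n$, and $\GC[n,n]$ is $\Q[\SG n]$ in degree $0$.
\end{proof}

\begin{expl}
For $n=2$ and $m=0,1,2$ the complexes are $\Q\xrightarrow{\cong}\Q$, $\Q[\SG2]\twoheadrightarrow\Q$ and $\Q[\SG2]\to0$. Hence $H^*_c(F(X,2))\cong(\sgn_2\otimes V)\oplus V^{\otimes2}$. As expected, this is the kernel of the cup product $H^*(X)^{\otimes2}\to H^*(X)$.
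\end{expl}

The rest of the paper evaluates \eqref{eq:main} on particular spaces, beginning with wedges of circles.

\begin{cor}\label{cor:vanishing}
If $\Phi^p[n,m]\neq0$, then $p+m\in\{n-1,n\}$.
\end{cor}

\begin{proof}
Let $X$ be a wedge of $g>m$ circles. The configurations that avoid the wedge point form an open subset of $F(X,n)$, which is a disjoint union of open $n$-cells. Its complement is a disjoint union of open $(n-1)$-cells. By the long exact sequence for $H^*_c$, the group $H^i_c(F(X,n))$ vanishes unless $i\in\{n-1,n\}$. On the other hand $V^{\otimes m}$ contains the regular representation of $\SG m$, so $\Phi^p[n,m]$ is a summand of $\gr H^{p+m}_c(F(X,n))$.
\end{proof}

\subsection{Symmetric and exterior powers}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
We consider $Y=F(S^d,n)$ in two cases:
\begin{itemize}
 \item $d=3$ and $n\geq1$, with $G=SU(2)$ and $\mu_m=(1^m)$;
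 \item $d=2$ and $n\geq3$, with $G=PGL_2(\C)$ and $\mu_m=(m)$.
\end{itemize}
By \eqref{eq:circles}, the two rows of the table are respectively the two cases of
\[
 T_m=\Phi^{n-m}[n,\mu_m]\qquad\text{and}\qquad L_m=\Phi^{n-m-1}[n,\mu_m].
\]
Set $T_m=L_m=0$ for $m<0$. By Theorem~\ref{thm:main} and Corollary~\ref{cor:vanishing}, $\gr H^*_c(Y)$ is the sum over $m$ of $T_m$ in degree $n+(d-1)m$ and $L_m$ in one degree lower. Passing to $\gr$ does not change a rational representation of a finite group. Poincar\'e duality $H^i_c(Y)\cong\sgn_n^{\otimes d}\otimes H_{dn-i}(Y)$ therefore shows that $\sgn_n^{\otimes d}\otimes H_*(Y)$ is the sum of the representations
\begin{equation}\label{eq:degrees}
 T_m\text{ in degree }(d-1)(n-m),\qquad L_m\text{ in degree }(d-1)(n-m)+1.
\end{equation}

Let $\pi\colon Y\to B=Y/G$ be the quotient map. Normalizing the first point ($d=3$) or the first three points ($d=2$) gives $Y\cong G\times B$ as $G$-spaces, with $B=F(\R^3,n-1)$ or $B=\M{0,n}$. In both cases $H_*(G)=\Q\oplus\Q\gamma$ with $\gamma$ of degree $3$. The K\"unneth formula gives an exact sequence
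\begin{equation}\label{eq:bundle}
 0\longrightarrow H_{j-3}(B)\longrightarrow H_j(Y)\xrightarrow{\ \pi_*\ }H_j(B)\longrightarrow0,
\end{equation}
whose first map sends $\pi_*y$ to $\gamma\cdot y$. It is $\SG n$-equivariant because $\SG n$ commutes with $G$.

\emph{The case $d=3$.} The homology of $F(\R^3,n-1)$ lies in even degrees \cite{Coh76}. Hence $H_j(Y)$ is $H_j(B)$ for even $j$ and $H_{j-3}(B)$ for odd $j$. By \eqref{eq:degrees}, $T_m\cong W_{n,n-m}$ and $L_m\cong W_{n,n-m-1}$.

\emph{The case $d=2$.} Now \eqref{eq:degrees} says that $H_j(Y)\cong T_m\oplus L_{m+1}$ for $j=n-m$. We separate the summands using complex conjugation $c$ of $S^2=\C P^1$, whose action on $Y$ commutes with $\SG n$. It has degree $-1$ on $S^2$, so it acts by $(-1)^m$ on the $m$-th summand of \eqref{eq:main}, and it multiplies the orientation of $Y$ by $(-1)^n$. Thus $T_m$ is the $(-1)^j$-eigenspace of $c$ on $H_j(Y)$, and $L_{m+1}$ is the other eigenspace.

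These eigenspaces can also be read from \eqref{eq:bundle}. The class $\gamma$ comes from $SU(2)$, on which complex conjugation is the inner automorphism defined by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. So conjugation fixes $\gamma$, and \eqref{eq:bundle} commutes with $c$. The space $B=\M{0,n}$ is the complement in $\C^{n-3}$ of the hyperplanes $f=0$, where $f$ runs over $z_a$, $z_a-1$ and $z_a-z_b$. As for any hyperplane complement, its cohomology ring is generated by the pullbacks of $H^1(\C^\times)$ along the functions $f$ \cite{Bri73}. These functions have real coefficients, so $c$ negates each generator and acts on $H_k(B)$ by $(-1)^k$. The two ends of \eqref{eq:bundle} are therefore the two eigenspaces:
\[
 T_m\cong H_{n-m}(\M{0,n}),\qquad L_{m+1}\cong H_{n-m-3}(\M{0,n}).\qedhere
\]
\end{proof}

\section{Application to \texorpdfstring{$\M{2,n}$}{M2,n}}\label{sec:application}

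Let $\Theta$ consist of two vertices joined by three arcs. Its automorphism group is $\SG2\times\SG3$, where $\SG2$ reverses all three arcs and $\SG3$ permutes them. The weight $0$ part of $H^{k}_c(\M{2,n})$ is the reduced cohomology in degree $k-1$ of the tropical moduli space $\Delta_{2,n}$ \cite{CGP22}. In these terms, the description of $\Delta_{2,n}$ by Bibby, Chan, Gadish and Yun takes the following form.

\begin{thm}[{\cite[\S1.1]{BCGY24}}]\label{thm:BCGY}
As $\SG n$-representations,
\[
 \gr^W_0H_c^{i+3}(\M{2,n})\cong\big(H^i_c(F(\Theta,n))\otimes\sgn_3\big)^{\Aut(\Theta)}.
\]
\end{thm}

The next formula is due to Petersen and Tommasi, and its coefficients were determined in \cite{GH24}.

\begin{prop}\label{prop:PT}
As $\SG n$-representations,
\[
 \gr^W_0H_c^{i+3}(\M{2,n})\cong\bigoplus_{a\geq b\geq0}\Phi^{i-a-b}[n,(a,b)^*]^{\oplus r_{a,b}}.
\]
Here $r_{a,b}$ is $\lfloor\frac{a-b}6\rfloor+1$ if $a$ and $b$ are odd, $\lfloor\frac{a-b}6\rfloor$ if they are even, and $0$ otherwise.
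\end{prop}

\begin{proof}
Apply \eqref{eq:circles} to $\Theta\simeq S^1\vee S^1$. The filtration splits equivariantly for the finite group $\SG n\times\Aut(\Theta)$. Since $U=H^1(\Theta)$ has dimension $2$, only partitions $(a,b)$ contribute. Theorem~\ref{thm:BCGY} gives the formula with
\[
 r_{a,b}=\dim\big(\Schur{(a,b)}(U)\otimes\sgn_3\big)^{\SG2\times\SG3}.
\]
The generator of $\SG2$ acts on $U$ by $-1$, so $r_{a,b}=0$ if $a-b$ is odd. Suppose $a-b$ is even. The group $\SG3$ acts on $U$ by its reflection representation, and
\[
 \Schur{(a,b)}(U)=(\det U)^{\otimes b}\otimes\Sym^{a-b}U=\sgn_3^{\otimes b}\otimes\Sym^{a-b}U.
\]
The $\SG3$-invariants of $\Sym U$ form a polynomial ring on generators of degrees $2$ and $3$. The anti-invariants are the products of invariants with the Vandermonde determinant, of degree $3$. For odd $b$, then, $r_{a,b}$ counts the pairs of integers $s,t\geq0$ with $2s+3t=a-b$, and there are $\lfloor\frac{a-b}6\rfloor+1$ of these. For even $b$ it counts the pairs with $t\geq1$, of which there is one fewer.
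\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M2n}]
We select summands of Proposition~\ref{prop:PT} and identify them by Theorem~\ref{thm:powers}. For $i=n$, the partition $(k,0)$ with $k$ even contributes $\lfloor k/6\rfloor$ copies of $W_{n,n-k}$. For $i=n-1$, the partition $(k-1,0)$ with $k$ odd contributes $\lfloor(k-1)/6\rfloor=\lfloor k/6\rfloor$ copies of $W_{n,n-k}$, and the partition $(1,1)$ contributes one copy of $H_{n-4}(\M{0,n})$.
\end{proof}

\end{document}
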